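\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thmcorre}{Theorem (Corre \cite{Corre})}
\newtheorem*{thmkpp}{Theorem (see Kyprianou \cite{Kyp})}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\eps}{\epsilon}
\newcommand{\re}{\operatorname{Re}}
\title{A critical dimension for the number of particles\\ absorbed in a BBM}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
A branching Brownian motion with drift runs in a smooth bounded domain of $\R^d$, and $Z$ counts the particles absorbed at the boundary. On the half-line, when survival is possible and the offspring law has all exponential moments, Corre \cite{Corre} showed that extinction with $Z=n$ has probability of order $R^{-n}n^{-3/2}$. We prove that this behaviour has a critical dimension $d_c$, which we compute for every such offspring law. Below $d_c$ the exponent is $3/2$ for all domains and all drifts. Above $d_c$ this fails in small balls. For bounded offspring we find the new exponents, show that they persist under perturbation of the domain and of the drift, and exhibit three regimes according to the radius of the ball. For binary branching, the exponent is always $3/2$ up to dimension $15$, while in dimension $16$ it is $5/2$, $5/3$ or $3/2$ when the radius is below, at or above a threshold.
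\end{abstract}

\section{Introduction and main results}

Let $D\subset\R^d$ be a bounded connected open set with smooth boundary. One particle starts at $x\in D$ and follows a Brownian motion with drift $\mu\in\R^d$. At rate $\beta>0$ it is replaced by a random number $L$ of particles, which continue independently according to the same rules. A particle which reaches $\partial D$ is absorbed. We write $G(s)=\EE(s^L)$ and $m=\EE(L)$, and our standing assumption is:
\begin{equation}
G\text{ is entire and }\; p:=\sup\{k:\PP(L=k)>0\}\in\{2,3,\dots,\infty\}.
\end{equation}
Let $Z$ be the number of absorbed particles and $\cE$ the extinction event, on which only finitely many particles are ever born. We study
\begin{equation}
q_n(x)=\PP_x(Z=n,\cE),\qquad f(x,s)=\sum_{n\geq0}q_n(x)s^n .
\end{equation}
On $\cE$ we have $Z\in1+\delta\mathbb Z$, where $\delta=\gcd\{k-1:\PP(L=k)>0\}$. All asymptotics in $n$ are taken along this progression. When $L\equiv p$, the number of branching events is $(Z-1)/(p-1)$, so our results then describe the total progeny as well.

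The case of the half-line is well understood. It goes back to questions of Aldous on killed branching random walks, answered by Addario-Berry and Broutin \cite{ABB} and A\"id\'ekon et al.\ \cite{AHZ}. Suppose that $m>1$ and put $\mu_0=\sqrt{2\beta(m-1)}$. For $\mu<-\mu_0$, Maillard \cite{Maillard} proved that $q_n(x)\sim C(x)n^{-1-\kappa}$, where $\kappa>1$ is the ratio of the roots of $X^2+2\mu X+\mu_0^2$. He also treated $\mu=-\mu_0$. Berestycki et al.\ \cite{BBHM} studied $Z$ for $\mu\geq\mu_0$. For an entire $G$, Theorems 1.4 and 1.5 of \cite{Corre} give the following.

\begin{thmcorre}
On the half-line, for every $\mu>-\mu_0$, there exist $R>1$ and $C(x)>0$ such that $q_n(x)\sim C(x)R^{-n}n^{-3/2}$.
\end{thmcorre}

The exponent $3/2$ is that of the size of a Galton--Watson tree. In the works above, other exponents arise either because particles can travel arbitrarily far, or because $G$ has a finite radius of convergence. Neither is possible in our setting. Moreover, Powell \cite{Powell} has shown that critical branching diffusions in bounded domains have the same scaling limit as Galton--Watson trees. One would therefore expect the exponent $3/2$ in all cases. We show that this is true only below the dimension
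\begin{equation}\label{dc}
d_c=2+\frac4\omega+\frac4{\sqrt\omega},\qquad\text{where }\omega=1-\frac1p .
\end{equation}
Thus $d_c=10+4\sqrt2\approx15.66$ for binary branching, and $d_c=10$ for unbounded $L$.

We will see that the radius of convergence $R$ of $f(x,\cdot)$ belongs to $[1,\infty)$ and is the same for all $x\in D$. Set
\begin{equation}
U=f(\cdot,R),\qquad g(u)=2\beta(G(u)-u),\qquad \cA=\Delta+2\mu\cdot\nabla .
\end{equation}
Throughout the paper, integrals over $D$ and $\partial D$ carry the weight $e^{2\mu\cdot x}$, which makes $\cA$ symmetric, and $\nu$ is the outer normal.

\begin{theorem}\label{thlow}
Suppose that $d<d_c$. For every $D$, $\mu$ and $\beta$, the function $U$ is bounded, the equation $\cA\phi+g'(U)\phi=0$ has a solution which is positive in $D$ and vanishes on $\partial D$, and for $x\in D$:
\begin{equation}\label{three}
q_n(x)\underset{n\to+\infty}{\sim}\delta\,\phi(x)\left(\frac{R\int_{\partial D}|\partial_\nu\phi|}{2\pi\int_Dg''(U)\phi^3}\right)^{1/2}R^{-n}n^{-3/2}.
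\end{equation}
\end{theorem}

No assumption is made on the probability of $\cE$. The next theorem shows that $d_c$ is sharp for each offspring law. We write $B_\rho$ for the ball of radius $\rho$ centred at $0$.

\begin{theorem}\label{thhigh}
Suppose that $d>d_c$, $\mu=0$ and $D=B_\rho$ with $\rho$ small enough. Then
\begin{equation}
\sum_n n\,q_n(x)R^n<+\infty\quad\text{for all }x\in D\setminus\{0\},
\end{equation}
so that $q_n(x)$ is not of order $R^{-n}n^{-3/2}$. The same holds for $d=10$ if $\log g$ is convex near $+\infty$, for instance if $L/2$ is a Poisson variable.
\end{theorem}

Our main task is to find what replaces $3/2$. For the rest of this section, suppose that $p<\infty$ and $d>d_c$, and put $a=2/(p-1)$. The polynomial
\begin{equation}\label{poly}
X^2-(d-2-2a)X+2(d-2-a)
\end{equation}
then has two roots $0<\lambda<\Lambda$. We define
\begin{equation}
\kappa=\Lambda/\lambda,\qquad \alpha=\min(\kappa,2).
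\end{equation}

\begin{theorem}\label{thball}
Suppose that $m>1$, $\mu=0$ and $D=B_\rho$. There exists $\rho_c\in(0,\infty)$ such that, for $x\in D\setminus\{0\}$ and some $C(x)>0$:
\begin{equation}
q_n(x)\underset{n\to+\infty}{\sim}C(x)R^{-n}\times
\begin{cases}
n^{-1-\kappa}&\text{if }\rho<\rho_c,\\
n^{-1-1/\alpha}&\text{if }\rho=\rho_c,\\
n^{-3/2}&\text{if }\rho>\rho_c.
\end{cases}
\end{equation}
\end{theorem}

For binary branching in dimension $16$ we have $\lambda=4$ and $\Lambda=6$, and the three exponents are $5/2$, $5/3$ and $3/2$. In dimension $17$, $\kappa=(69+11\sqrt{17})/52$ is irrational. The exponent $1+\kappa$ does not depend on rotational symmetry.

\begin{theorem}\label{thpert}
Let $\mu\in\R^d$ and $D=\rho\,(\mathrm{id}+\Theta)(B_1)$, where $\Theta:\overline{B_1}\to\R^d$ is smooth. If $\rho$ and $\|\Theta\|_{C^3}$ are small enough, there exists $x_0\in D$ such that $q_n(x)\sim C(x)R^{-n}n^{-1-\kappa}$ with $C(x)>0$ for all $x\in D\setminus\{x_0\}$.
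\end{theorem}

Both results come from a theorem which holds in any domain. Let $b=2\beta\,\PP(L=p)$ and define $A>0$ by $bA^{p-1}=a(d-2-a)$. We say that a function has a \emph{conical singularity} at $x_0\in D$ if it is bounded outside every neighbourhood of $x_0$ and if, for some $\eta>0$, it equals $A|x-x_0|^{-a}(1+O(|x-x_0|^\eta))$ near $x_0$.

\begin{theorem}\label{thcone}
Suppose that $U$ has a conical singularity at $x_0$. There is a unique solution $\psi$ of $\cA\psi+g'(U)\psi=0$ in $D\setminus\{x_0\}$ which is constant on $\partial D$ and equivalent to $|x-x_0|^{-a-\lambda}$ at $x_0$. Its boundary value $\psi_\partial$ is non-negative. Let $x\in D\setminus\{x_0\}$.
\begin{enumerate}
\item If $\psi_\partial>0$, then $q_n(x)\sim C(x)R^{-n}n^{-1-\kappa}$ with $C(x)>0$. Moreover, for some constant $C'$, conditionally on $\{Z=n\}\cap\cE$, a particle comes within distance $(C'\log n/n)^{1/\lambda}$ of $x_0$ with probability tending to $1$.
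\item If $\psi_\partial=0$, then $q_n(x)\sim C\psi(x)R^{-n}n^{-1-1/\alpha}$ with $C>0$.
\end{enumerate}
\end{theorem}

Here is an informal explanation, which is not used in the proofs. Under the law biased by $R^Z\mathbf 1_\cE$, particles near $x_0$ branch at a rate proportional to $|x-x_0|^{-2}$. After a time change, their logarithmic distances to $x_0$ form a one-dimensional branching Brownian motion. The bounded domain thus contains a hidden half-line, and $d>d_c$ says that the drift on this half-line is in Maillard's regime.

The function $f(\cdot,s)$ is the minimal solution of a Gelfand-type problem, and $U$ is its extremal solution. We use several ideas from that theory. The dimension \eqref{dc} was found by Joseph and Lundgren \cite{JL} for power and exponential nonlinearities, and the roots of \eqref{poly} appear in Gui et al.\ \cite{GNW}. We bound $U$ by the method of Crandall and Rabinowitz \cite{CR}; see \cite{CFRS,Kumagai} for modern results with non-negative nonlinearities (our $g$ may change sign). Theorem \ref{thhigh} rests on a phase plane argument in the spirit of \cite{JL,MN}. We construct and recognise singular extremal solutions following D\'avila and Dupaigne \cite{DD} and Brezis and V\'azquez \cite{BV}. When $U$ is bounded, the square root singularity of $f$ arises as for the compact systems of Morgenbesser \cite{Morg}.

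To our knowledge, the law of $Z$ had not been related to this critical dimension, and the Taylor coefficients of a minimal branch had not been determined at a singular extremal solution. The latter is the main difficulty. The singularity analysis used in \cite{Maillard,Corre} requires a continuation of $f$ beyond its disc of convergence near $R$, which we do not have. We work inside the disc instead, and show that for complex $s$ a magnification of $f(\cdot,s)$ near $x_0$ converges to a KPP travelling wave. We do not classify all domains above $d_c$, and we leave open the exact exponents above $d_c$ for unbounded $L$.

Section \ref{secfirst} collects general properties of $f$. Section \ref{secdim} identifies the critical dimension. Section \ref{secbounded} treats a bounded $U$ and completes the proof of Theorem \ref{thlow}. Theorem \ref{thcone} is proved in Section \ref{seccone}, and Theorems \ref{thball} and \ref{thpert} in Section \ref{secball}.

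\section{First results on the generating function}\label{secfirst}

The letters $c$ and $C$ denote positive constants which may change from line to line and do not depend on $s$. Let $\Omega\subset D$ be a smooth domain, $(X_t)$ a Brownian motion with drift $\mu$, and $T$ its exit time from $\Omega$. Put
\[
H\varphi(x)=\EE_x\big(e^{-\beta T}\varphi(X_T)\big),\qquad Ku(x)=\beta\,\EE_x\int_0^Te^{-\beta t}u(X_t)\,\mathrm dt .
\]
Thus $K=2\beta(2\beta-\cA)^{-1}$ with Dirichlet conditions. It is compact on $C(\overline\Omega)$ and maps $L^q$ continuously into $C(\overline\Omega)$ for $q>\max(1,d/2)$.

For a continuous $\varphi\geq0$ on $\partial\Omega$, stop the particles on $\partial\Omega$. Let $F_\Omega\varphi(x)$ be the expectation, on the extinction event of this stopped process, of the product of the values of $\varphi$ at the stopped particles. The first branching time gives $F_\Omega\varphi=H\varphi+KG(F_\Omega\varphi)$. Restricting to trees with a bounded number of generations, we see that $F_\Omega\varphi$ is the increasing limit of the iterates of $u\mapsto H\varphi+KG(u)$ started from $0$. For $\Omega=D$ and $h=H1$, which satisfies $\min h>0$, we get
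\begin{equation}\label{inteq}
f(\cdot,s)=sh+KG(f(\cdot,s)),\qquad s\geq0 .
\end{equation}
A \emph{supersolution} is a function $v\geq0$ such that $v$ and $G(v)$ are locally integrable and $\cA v+g(v)\leq0$ in the sense of distributions.

\begin{lemma}\label{comp}
If $v$ is a supersolution in $\Omega$ and $\liminf v\geq\varphi$ at each point of $\partial\Omega$, then $F_\Omega\varphi\leq v$ almost everywhere, and at each continuity point of $v$.
\end{lemma}
\begin{proof}
The maximum principle for $2\beta-\cA$ gives $v\geq H\varphi+KG(v)$ almost everywhere. By induction $v$ dominates all the iterates above, and these are continuous.
\end{proof}

Following Brezis et al.\ \cite{BCMR}, we obtain bounded supersolutions by a concave truncation. Let $\Psi_\ell$ be the flow defined by $\partial_\ell\Psi_\ell=-g(\Psi_\ell)$ and $\Psi_0(u)=u$. Given $c>0$, for small $\ell>0$ the map $\Psi_\ell$ is defined and positive on $[c,\infty)$. It is bounded because $\int^\infty \mathrm du/g(u)<\infty$. We have $\Psi_\ell'g=g\circ\Psi_\ell$ and $\Psi_\ell'=\exp(-\int_0^\ell g'(\Psi_t)\mathrm dt)$, so $\Psi_\ell$ is increasing and concave.

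\begin{lemma}\label{trunc}
Let $s>0$. If $F=f(\cdot,s)$ is finite at one point of $D$, then $\Psi_\ell(F)$ is a bounded supersolution for all small $\ell>0$.
\end{lemma}
\begin{proof}
By \eqref{inteq}, $F\geq s\min h$. The kernel of $K$ is locally bounded below, so $G(F)$ is locally integrable and $\cA F+g(F)=0$ in distributions. Kato's inequality gives $-\cA\Psi_\ell(F)\geq\Psi_\ell'(F)g(F)=g(\Psi_\ell(F))$.
\end{proof}

\begin{proposition}\label{radius}
The number $R=\sup\{s\geq0:f(\cdot,s)\text{ is bounded}\}$ belongs to $[1,\infty)$. It is the radius of convergence of $f(x,\cdot)$ for every $x\in D$.
\end{proposition}
\begin{proof}
Clearly $R\geq1$. Let $e>0$ be the principal Dirichlet eigenfunction of $\cA$, with $\int_De=1$. If $f(\cdot,s)$ is bounded, \eqref{inteq} and Jensen's inequality show that $y=\int_Def(\cdot,s)$ satisfies $y\geq s\min h+cG(y)$. This is impossible for large $s$, so $R<\infty$.

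Suppose that $f(x,s)<\infty$ for some $x\in D$, and let $0<s'<s$. Choose $\ell$ so small that $\Psi_\ell(s)>s'$. By Lemmas \ref{comp} and \ref{trunc}, $f(\cdot,s')$ is essentially bounded, hence bounded by \eqref{inteq}. Therefore $s\leq R$.
\end{proof}

By elliptic regularity, $s\mapsto f(\cdot,s)$ is holomorphic from $\{|s|<R\}$ into $C^2(\overline D)$, and
\begin{equation}\label{pde}
\cA f+g(f)=0\ \text{ in }D,\qquad f=s\ \text{ on }\partial D .
\end{equation}
We have $|f|\leq U$. More generally, the branching property on $\partial\Omega$ gives
\begin{equation}\label{branch}
|f(\cdot,s)|\leq F_\Omega\big(|f(\cdot,s)|\big)\quad\text{in }\Omega .
\end{equation}
We write $f_k=\partial_s^kf$. For $0\leq s<R$, $f_1$ is a positive solution of $\cA f_1+g'(f)f_1=0$, equal to $1$ on $\partial D$. This implies the stability inequality
\begin{equation}\label{stab}
\int_Dg'(f(\cdot,s))|\xi|^2\leq\int_D|\nabla\xi|^2,\qquad\xi\in H^1_0(D),
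\end{equation}
which extends to $s=R$ by monotone convergence.

\begin{lemma}\label{circle}
Suppose that $U$ is bounded outside every neighbourhood of some $x_0\in D$. Then $s\mapsto f(\cdot,s)\in C(\overline D)$ extends analytically near each $s_1$ with $|s_1|=R$ and $s_1^\delta\neq R^\delta$.
\end{lemma}
\begin{proof}
We have $q_1>0$ in $D$, and $q_k>0$ in $D$ whenever $\PP(L=k)>0$. Hence $|f(\cdot,s_1)|<U$ in $D\setminus\{x_0\}$. On a small sphere around $x_0$, $U$ is continuous, so the series converges uniformly for $|s|\leq R$ by Dini's theorem. On this sphere we therefore have $|f(\cdot,s)|\leq U-c\leq\Psi_\ell(U)$ for $s$ near $s_1$, $|s|<R$, and a small $\ell$. By \eqref{branch} and Lemmas \ref{comp} and \ref{trunc}, these functions $f(\cdot,s)$ are uniformly bounded on $D$. Since $K$ is compact, they converge in $C(\overline D)$ as $s\to s_1$, to a solution $u$ of $u=s_1h+KG(u)$.

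If $v=K(G'(u)v)$, then $\int_D|\nabla v|^2=\int_D\re g'(u)\,|v|^2$. As $\re g'(u)<g'(U)$ almost everywhere, \eqref{stab} forces $v=0$. We conclude by the Fredholm alternative and the analytic implicit function theorem.
\end{proof}

\section{Critical dimension}\label{secdim}

Both results of this section rely on a convexity property of generating functions. The Cauchy--Schwarz inequality gives $(uG')^2\leq G\,(u^2G''+uG')$, and $uG'/G\to p$ as $u\to\infty$. Hence $\liminf gg''/g'^2\geq\omega$. For each $\omega'\in(0,\omega)$ there is thus $M>0$ such that
\begin{equation}\label{convex}
g>0,\quad g'>0,\quad gg''\geq\omega'g'^2\qquad\text{on }[M,\infty).
\end{equation}

\begin{proposition}\label{bounded}
If $d<d_c$, then $U$ is bounded.
\end{proposition}
\begin{proof}
Since $d_c/2=1+2(1+\sqrt\omega)/\omega$, we can choose $\omega'<\omega$ and $1\leq\gamma<1+\sqrt{\omega'}$ such that $q:=1+2\gamma/\omega>d/2$. Take $M>R$ in \eqref{convex}, and let $u=f(\cdot,s)$ with $0\leq s<R$. On $\{u>M\}$ put
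\[
\xi=g(u)^\gamma-g(M)^\gamma,\qquad J=\gamma^2\int_M^ug(t)^{2\gamma-2}g'(t)^2\,\mathrm dt,
\]
and extend both functions by $0$. Testing \eqref{pde} against $J$ gives $\int_D|\nabla\xi|^2=\int_Dg(u)J$. By \eqref{convex}, $g'g^{-\omega'}$ is non-decreasing on $[M,\infty)$, so on $\{u>M\}$:
\[
J\leq\vartheta\,g'(u)g(u)^{2\gamma-1},\qquad\vartheta:=\frac{\gamma^2}{2\gamma-1+\omega'}<1 .
\]
Now \eqref{stab} yields
\[
\int_{\{u>M\}}g'(u)\Big[\big(g(u)^\gamma-g(M)^\gamma\big)^2-\vartheta g(u)^{2\gamma}\Big]\leq0,
\]
and consequently $\int_{\{u>M\}}g'(u)g(u)^{2\gamma}\leq C$.

Let $P=\mathbf 1_{\{u>M\}}g(u)/u$. On $\{u>M\}$ we have $P\leq Cg'(u)$, $P\leq Cg(u)^\omega$ and $u\leq CP$. The first two bounds give $\|P\|_q\leq C$. Choose $\sigma\in(0,1)$ with $q/(1+\sigma)>\max(1,d/2)$. The third bound gives $G(u)\leq C+C\|u\|_\infty^{1-\sigma}P^{1+\sigma}$. By \eqref{inteq}, $\|u\|_\infty\leq C+C\|u\|_\infty^{1-\sigma}$. So $\|u\|_\infty\leq C$, and we let $s\uparrow R$.
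\end{proof}

We record an elementary identity. For $a\geq0$ and $c_*=(a+2)(d-2-a)$:
\begin{equation}\label{disc}
(d-2)^2-4c_*=(d-2-2a)^2-8(d-2-a)=(d-6-2a)^2-8(a+2).
\end{equation}
If $a+2=2/\omega'$ and $d\geq2+4/\omega'+4/\sqrt{\omega'}$, this quantity is non-negative, and it is positive when the inequality is strict. For $\omega'=\omega$ and $p<\infty$ we recover $a=2/(p-1)$, which justifies the definition of $\lambda$ and $\Lambda$.

\begin{proof}[Proof of Theorem \ref{thhigh}]
Under either assumption, \eqref{convex} holds for some $\omega'\leq1$ with $d\geq2+4/\omega'+4/\sqrt{\omega'}$. In this proof only, put $a=2/\omega'-2$, define $c_*$ as above, and let $k=(d-2-2a)/2>0$. By \eqref{disc}, $c_*\leq(d-2)^2/4$ and $\omega'c_*\leq k^2$.

Write $r=|x|$. For small $\rho$ we have $h\geq1/2$, and $M(4-r^2/\rho^2)$ is a supersolution, so $R\geq3M$. Fix $s\in[2M,R)$. Then $u=f(\cdot,s)$ is radial, satisfies $u\geq M$, and decreases in $r$. Define
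\[
y=r^2g'(u),\qquad z=-\frac{ru'g'(u)}{g(u)},\qquad E=\frac{g(u)g''(u)}{g'(u)^2}-\omega'.
\]
These are non-negative. With a dot for $r\,\mathrm d/\mathrm dr$, Equation \eqref{pde} gives
\[
\dot y=y(2-\omega'z)-Ezy,\qquad\dot z=F-Ez^2,\qquad F:=y-(d-2)z+(1-\omega')z^2 .
\]
Put $\zeta=a+2-z$ and $e=c_*-k\zeta-y$. As $r\to0$, we have $\zeta\to a+2>0$ and $e\to e_0:=(a+2)(d-2)/2>0$. Using $(1-\omega')(a+2)=a$, we find
\[
F=-e+\zeta\big[d-2-k-(1-\omega')(z+a+2)\big].
\]
As long as $\zeta$ and $e$ are positive, this gives $-e+k\zeta\leq F\leq(d-2)\zeta$. We also have $y\leq c_*$ and $y-kz=e_0-e\geq-e$. Therefore $\dot\zeta\geq-(d-2)\zeta$ and
\[
\dot e=k\dot z-\dot y\geq-ke+\zeta(k^2-\omega'y)+Ez(y-kz)\geq-(k+Ez)e .
\]
So neither $\zeta$ nor $e$ can vanish, and $r^2g'(u)\leq(d-2)^2/4$ throughout the ball.

It follows that $v=(\rho/r)^{(d-2)/2}$ satisfies $\Delta v+g'(u)v\leq0$. The ratio $v/f_1$ obeys the minimum principle, equals $1$ on $\partial D$ and tends to $\infty$ at $0$. Hence $f_1(\cdot,s)\leq v$, and we let $s\uparrow R$.
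\end{proof}

\section{Case where $U$ is bounded}\label{secbounded}

Theorem \ref{thlow} follows from Proposition \ref{bounded} and the next result, which holds in every dimension.

\begin{proposition}\label{fold}
If $U$ is bounded, then $\phi$ exists as in Theorem \ref{thlow} and \eqref{three} holds.
\end{proposition}
\begin{proof}
By \eqref{inteq} and Dini's theorem, $U$ is continuous and $f(\cdot,s)\to U$ uniformly as $s\uparrow R$. By \eqref{stab}, the principal Dirichlet eigenvalue of $-\cA-g'(U)$ is non-negative. If it were positive, the implicit function theorem would give a positive bounded solution of \eqref{pde} for some $s>R$, contradicting Lemma \ref{comp}. So it is zero, which gives $\phi$.

Let $Tv=K(G'(U)v)$ and $l(v)=\int_D\phi G'(U)v\big/\int_D\phi^2G'(U)$. The kernel of $I-T$ is spanned by $\phi$, and $l\circ(I-T)=0$ by symmetry. Consider the holomorphic map
\[
(v,s)\mapsto\big(v-sh-KG(v),\ l(U-v)\big)
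\]
on $C(\overline D)\times\mathbb C$. Its derivative at $(U,R)$ is Fredholm of index $0$. It is injective because $l(h)>0$ and $l(\phi)=1$. So the solutions of $v=sh+KG(v)$ near $(U,R)$ form a holomorphic curve, parametrised by $t=l(U-v)$, on which $v=U-t\phi+O(t^2)$. Green's formula for $\phi$ and $U-v$ gives
\[
(R-s)\int_{\partial D}|\partial_\nu\phi|=\int_D\phi\,\big[g(v)-g(U)+g'(U)(U-v)\big]=\frac{t^2}2\int_Dg''(U)\phi^3+O(t^3).
\]
Thus $t$ is a holomorphic function of $\sqrt{R-s}$. For real $s<R$ near $R$, $f(\cdot,s)$ lies on the curve, with $t>0$. Consequently $f(x,\cdot)$ extends to a neighbourhood of $R$ slit along $[R,\infty)$, where
\[
f(x,s)=U(x)-\phi(x)\left(\frac{2R\int_{\partial D}|\partial_\nu\phi|}{\int_Dg''(U)\phi^3}\right)^{1/2}\sqrt{1-s/R}+O(|R-s|).
\]
By Lemma \ref{circle}, the only singularities on $|s|=R$ are the $\delta$ rotations of this one, and $f(x,\zeta s)=\zeta f(x,s)$ when $\zeta^\delta=1$. The $n$th coefficient of $-\sqrt{1-s}$ is equivalent to $n^{-3/2}/(2\sqrt\pi)$. Singularity analysis \cite[Theorem VI.5]{FS} adds up the $\delta$ contributions and gives \eqref{three}.
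\end{proof}

\section{Case where $U$ has a conical singularity}\label{seccone}

In this section $p<\infty$, $d>d_c$, and $U$ has a conical singularity at $x_0=0$. We write $r=|x|$ and $D_r=D\setminus\overline{B_r}$. We may assume that $\eta<\min(a,1,\Lambda-\lambda)$. We will often use the relation
\begin{equation}\label{sum}
d-2=2a+\lambda+\Lambda .
\end{equation}
Let us check that $\kappa\neq2$. Otherwise $3\lambda=d-2-2a$ and $\lambda^2=d-2-a$. Then $\lambda$ is a rational root of $2X^2-3X-(d-2)$, so $2\lambda$ is an integer, and $a=\lambda^2-3\lambda\in(0,2]$. This forces $a=7/4$, which is not of the form $2/(p-1)$.

We will extract coefficients with the following variant of a transfer theorem of Flajolet and Odlyzko \cite{FO}.

\begin{lemma}\label{transfer}
Let $F(s)=\sum c_ns^n$ be holomorphic in $|s|<R$, with coefficients supported on one residue class modulo $\delta$. Let $\gamma>1$ and $c_0>0$. Suppose that $|F(s)|\leq C|R-s|^{-\gamma}$ for $|\arg s|\leq\pi/\delta$, and that $F(s)\sim c_0(1-s/R)^{-\gamma}$ as $s\uparrow R$ along the real axis. Then $c_n\sim\delta c_0R^{-n}n^{\gamma-1}/\Gamma(\gamma)$ along that class.
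\end{lemma}
\begin{proof}
By Vitali's theorem, $n^{-\gamma}F(Re^{-z/n})\to c_0z^{-\gamma}$ for $\re z>0$. Cauchy's formula reads
\[
c_nR^n=\frac\delta{2\pi n}\int_{-\pi n/\delta}^{\pi n/\delta}F\big(Re^{-(1+it)/n}\big)e^{1+it}\,\mathrm dt .
\]
The integrand is $O(n^\gamma|1+it|^{-\gamma})$. We conclude by dominated convergence, since $\int_\R(1+it)^{-\gamma}e^{1+it}\mathrm dt=2\pi/\Gamma(\gamma)$.
\end{proof}

\subsection{The linearised operator}

Let $V=g'(U)$ and $\cL=\cA+V$. We have $U\asymp r^{-a}$ on $D$ and $V=c_*r^{-2}(1+O(r^\eta))$, where $c_*=pbA^{p-1}=(a+2)(d-2-a)$. Hence, as $r\to0$,
\begin{equation}\label{powers}
-\cL\,r^{-a-\theta}=\big[(\theta-\lambda)(\Lambda-\theta)+O(r^\eta)\big]r^{-a-2-\theta}.
\end{equation}
Fix $\theta_0\in(\lambda,\min(2\lambda,\Lambda))$. We will use only finitely many exponents $\theta\in(\lambda,\Lambda)$, depending on $p$ and $d$ alone. We fix $r_0$ so small that, in $B_{r_0}\setminus\{0\}$, we have $-\cL r^{-a-\theta}\geq cr^{-a-2-\theta}$ for each of them, and
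\begin{equation}\label{barriers}
\cL\big[r^{-a-\lambda}(1-r^{\eta/2})\big]\leq0\leq\cL\big[r^{-a-\lambda}(1+r^{\eta/2})\big].
\end{equation}
By \eqref{powers} we can also ensure that, for $\theta>\Lambda$ and $0<\eps<r<r_0$,
\begin{equation}\label{barrier3}
-\cL\Big[\eps^\Lambda r^{-a-\Lambda}\big(2+r^{\eta/2}-(\eps/r)^{\theta-\Lambda}\big)\Big]\geq c_\theta\,\eps^\theta r^{-a-2-\theta}.
\end{equation}

Two maximum principles are available for $r_1\leq r_0$. First, by \eqref{stab} and strict domain monotonicity, $-\cL$ has a positive principal eigenvalue in $D_{r_1}$, so the maximum principle holds there. Second, it holds in $B_{r_1}\setminus\{0\}$ for subsolutions bounded above by a multiple of $r^{-a-\lambda}$. To see this, subtract an arbitrarily small multiple of $r^{-a-\theta_0}$.

These principles apply to complex functions through Kato's inequality: if $\cA v+Pv=-S$ with $\re P\leq V$, then $\cL|v|\geq-|S|$. Since $G$ has non-negative coefficients, every complex $u$ with $|u|\leq U$ satisfies
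\begin{equation}\label{gbounds}
\re g'(u)\leq V,\qquad|g^{(j)}(u)|\leq Cr^{(j-1)a-2}\quad(j\geq1).
\end{equation}
Let $\|v\|$ denote the maximum of $|v|$ on $\partial D\cup\partial B_{r_0}$. From \eqref{barriers} and the two principles we get
\begin{equation}\label{basic}
\cL|v|\geq0\ \text{ and }\ v=O(r^{-a-\lambda})\quad\Longrightarrow\quad|v|\leq C\|v\|r^{-a-\lambda}.
\end{equation}
Below, \emph{local convergence} means $C^1$ convergence on compact subsets of $\overline D\setminus\{0\}$. The families that we consider are constant on $\partial D$ and solve equations with locally bounded coefficients and sources. By elliptic estimates, they are relatively compact for this convergence as soon as they are locally bounded.

\begin{lemma}\label{psi}
Let $\mathcal H$ be the space of solutions of $\cL v=0$ in $D\setminus\{0\}$ which are constant on $\partial D$ and $O(r^{-a-\lambda})$.
\begin{enumerate}
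\item $\mathcal H$ is spanned by a function $\psi$ which is positive in $D\setminus\{0\}$ and equivalent to $r^{-a-\lambda}$ at $0$. Moreover $f_1/\|f_1\|\to\psi/\|\psi\|$ locally as $s\uparrow R$.
\item Two positive solutions of $\cL v=0$ in $D\setminus\{0\}$ which vanish on $\partial D$ are proportional.
\end{enumerate}
\end{lemma}
\begin{proof}
By \eqref{basic}, every limit point of $f_1/\|f_1\|$ as $s\uparrow R$ is a non-negative element of $\mathcal H$ of norm $1$. Let $\psi$ be one of them. It is positive by the strong maximum principle.

By \eqref{barriers}, $\psi\geq cr^{-a-\lambda}$ near $0$, and $\max_{|x|=r}r^{a+\lambda}\psi/(1-r^{\eta/2})$ is non-decreasing in $r$. Let $M>0$ be its limit at $0$. Any limit point $\bar\psi$ of $t^{a+\lambda}\psi(t\,\cdot)$ as $t\to0$ solves $\Delta\bar\psi+c_*r^{-2}\bar\psi=0$. It lies below the solution $Mr^{-a-\lambda}$ and touches it, so the two coincide. Thus $\psi\sim Mr^{-a-\lambda}$, and we divide $\psi$ by $M$.

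Let $v\in\mathcal H$ be real, with boundary value $v_\partial$. Interior estimates give $|\nabla v|=O(r^{-a-\lambda-1})$. By \eqref{sum}, the terms on $\partial B_r$ in Green's formula for $v$ and $\psi$ are $O(r^{\Lambda-\lambda})$. Hence $v_\partial\int_{\partial D}\partial_\nu\psi=\psi_\partial\int_{\partial D}\partial_\nu v$. If $\psi_\partial=0$, Hopf's lemma gives $v_\partial=0$. Otherwise we reduce to $v_\partial=0$ by subtracting a multiple of $\psi$. Then $v/\psi$ is bounded and smooth up to $\partial D$, and $\operatorname{div}(e^{2\mu\cdot x}\psi^2\nabla(v/\psi))=0$. Multiplying by $v/\psi$ and integrating gives $\int_D\psi^2|\nabla(v/\psi)|^2=0$. This proves 1.

For 2, let $v_1,v_2$ be the two solutions and $v_3=v_1-\inf(v_1/v_2)\,v_2\geq0$. By the maximum principle in $D_r$, the minimum of $v_3/v_2$ on $\partial B_r$ tends to $0$ with $r$. By Harnack's inequality, which is uniform in $r$ by scaling, so does the maximum. The maximum principle then gives $v_3=0$.
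\end{proof}

\subsection{Behaviour of $f$ near the singular point}

From now on $s$ is complex, $|s|<R$, and $s$ is close to $R$. Put
\[
w=U-f(\cdot,s),\qquad N=\cL w=g(f)-g(U)+Vw .
\]
Fix $x_*\in\partial B_{r_0}$ and define
\[
\tau=w(x_*)/\psi(x_*),\qquad\eps=|\tau|^{1/\lambda},\qquad\bar r=\eps+r .
\]
Then $\re\tau>0$, and $\tau\to0$ as $s\to R$. We have $\cA w+Pw=0$ with $P=\int_0^1g'(U-tw)\mathrm dt$. Here $\re P\leq V$, and $P\to V$ locally uniformly. By \eqref{basic} and Lemma \ref{psi}, all limit points of $w/\|w\|$ are non-zero multiples of $\psi$. Together with $|w|\leq2U$ and \eqref{gbounds}, this shows that $w/\tau\to\psi$ locally as $s\to R$, and that
\begin{equation}\label{wbounds}
|w|\leq Cr^{-a}\big(1\wedge\tfrac\eps r\big)^\lambda,\quad
|V-g'(f)|\leq Cr^{-2}\big(1\wedge\tfrac\eps r\big)^\lambda,\quad
|N|\leq Cr^{-a-2}\big(1\wedge\tfrac\eps r\big)^{2\lambda}.
\end{equation}
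In particular $|\cL(w-\tau\psi)|\leq C\eps^{\theta_0}r^{-a-2-\theta_0}$. The maximum principle in $B_{r_0}\setminus\{0\}$ gives
\begin{equation}\label{match}
|w-\tau\psi|\leq o(\eps^\lambda)\,r^{-a-\lambda}+C\eps^{\theta_0}r^{-a-\theta_0}.
\end{equation}

To describe $f$ at the scale $\eps$ we use the classical representation of KPP travelling waves by the limit of the additive martingale.

\begin{thmkpp}
Let $\beta_0>0$, $0<\lambda<\sqrt{2\beta_0(p-1)}$ and $v_0=\lambda/2+\beta_0(p-1)/\lambda$. There is a random variable $Y\geq0$ with $\EE(Y)=1$ such that $\varphi(t)=\EE\exp(-e^{-\lambda t}Y)$ solves $\frac12\varphi''+v_0\varphi'+\beta_0(\varphi^p-\varphi)=0$ on $\R$.
\end{thmkpp}

Note that $Y$ is not constant, because $\exp(-e^{-\lambda t})$ does not solve this equation. We take $\beta_0=a(d-2-a)/2$, so that $2\beta_0(p-1)=\lambda\Lambda$ and $2v_0=d-2-2a$. For $\re z\geq0$ and $y\in\R^d\setminus\{0\}$, put
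\[
U_0(y)=A|y|^{-a},\qquad W_z(y)=U_0(y)\,\EE\exp\big(-z|y|^{-\lambda}Y/A\big).
\]
In the variable $\log|y|$, the wave equation says that $\Delta W_z+bW_z^p=0$ for $z>0$. By analyticity and continuity this holds for $\re z\geq0$. We also have $|W_z|\leq U_0$ and $t^aW_z(ty)=W_{zt^{-\lambda}}(y)$ for $t>0$. Finally $U_0-W_z=(z+o(1))|y|^{-a-\lambda}$ as $|y|\to\infty$.

We will identify limits by the following remark. Suppose that $v$ solves $\Delta v+Pv=0$ in $\R^d\setminus\{0\}$ with $|P|\leq c_*|y|^{-2}$. Then
\begin{equation}\label{liouville}
v=O(|y|^{-a-\lambda})\text{ at }0\ \text{ and }\ v=o(|y|^{-a-\lambda})\text{ at }\infty\quad\Longrightarrow\quad v=0 .
\end{equation}
Indeed, on large annuli $|v|$ lies below any positive multiple of $|y|^{-a-\lambda}+|y|^{-a-\Lambda}$, by the maximum principle for $\Delta+c_*|y|^{-2}$.

\begin{lemma}\label{inner}
If $s\to R$ and $\tau/|\tau|\to z$, then $\eps^af(\eps y,s)\to W_z(y)$ uniformly on compact subsets of $\R^d\setminus\{0\}$. Moreover, for $s$ near $R$, we have on $D$:
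\begin{equation}\label{cutoff}
|f|\leq C\bar r^{\,-a},\qquad|g^{(j)}(f)|\leq C\bar r^{\,(j-1)a-2}\quad(j\geq1).
\end{equation}
\end{lemma}
\begin{proof}
By \eqref{pde} and $|f|\leq U$, the rescaled functions are relatively compact, and any limit point $W$ satisfies $\Delta W+bW^p=0$ and $|W|\leq U_0$. By \eqref{match},
\[
\big|U_0-W-z|y|^{-a-\lambda}\big|\leq C|y|^{-a-\theta_0}.
\]
So \eqref{liouville} applies to $W-W_z$, which proves the convergence.

Since $Y$ is not constant, $|\EE e^{-\zeta Y}|<1$ for all small $\zeta\neq0$ with $\re\zeta\geq0$. Hence, for a large $M$, $|W_z|<U_0$ on $|y|=M$ for all $z$ with $|z|=1$ and $\re z\geq0$. By compactness, $|f|\leq(1-c)U$ on $\partial B_{M\eps}$ for $s$ near $R$.

As $g(u)\sim bu^p$, we have $\Psi_\ell(u)^{1-p}-u^{1-p}\asymp\ell$ for large $u$ and small $\ell$. On $\partial B_{M\eps}$ we have $U^{1-p}\asymp\eps^2$. So, for $\ell=c'\eps^2$ with $c'$ small, $\Psi_\ell(U)\geq(1-c)U$ on this sphere. By \eqref{branch} and Lemmas \ref{comp} and \ref{trunc}, $|f|\leq\Psi_\ell(U)\leq C\eps^{-a}$ in $B_{M\eps}$. Outside this ball we use $|f|\leq U$.
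\end{proof}

The derivatives $f_k$ solve linear problems of the form
\begin{equation}\label{lin}
\cA v+g'(f)v=-S\ \text{ in }D,\qquad v=v_\partial\in\mathbb C\ \text{ on }\partial D .
\end{equation}

\begin{lemma}\label{linear}
Let $\theta>\Lambda$, or let $\theta$ be one of our exponents in $(\lambda,\Lambda)$. If $v\in C^2(\overline D)$ solves \eqref{lin} with $|S|\leq\bar r^{\,-a-2}(\eps/\bar r)^\theta$, then
\begin{equation}\label{linest}
|v|\leq C\|v\|\,\bar r^{\,-a-\lambda}+C\,\bar r^{\,-a}(\eps/\bar r)^{\theta\wedge\Lambda}.
\end{equation}
\end{lemma}
\begin{proof}
We have $\cL|v|\geq-|S|$. In $D_{r_0}$ the claim follows from the maximum principle. Let $\theta'=\theta$ if $\theta<\Lambda$, and $\theta'=\theta_0$ otherwise. Then $|S|\leq\eps^{\theta'}r^{-a-2-\theta'}$, so in $B_{r_0}$:
\begin{equation}\label{rough}
|v|\leq C\|v\|r^{-a-\lambda}+C\eps^{\theta'}r^{-a-\theta'}.
\end{equation}
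For $r\geq\eps$ this is the claim when $\theta<\Lambda$. When $\theta>\Lambda$, we use \eqref{rough} on $r=\eps$ only. We then compare $|v|$ in $\{\eps<r<r_0\}$ with $C\|v\|r^{-a-\lambda}(1-r^{\eta/2})$ plus a multiple of the function in \eqref{barrier3}.

It remains to treat $r\leq\eps$. By \eqref{cutoff}, $y\mapsto\eps^av(\eps y)$ solves in $B_2$ an equation with bounded coefficients and bounded source. By \eqref{rough} and $a+\Lambda<d$, its $L^1(B_2)$ norm is at most $C(\|v\|\eps^{-\lambda}+1)$. Interior estimates give the same bound in $L^\infty(B_1)$.
\end{proof}

\subsection{Proof of Theorem \ref{thcone} when $\psi_\partial>0$}

The existence and uniqueness of $\psi$ are in Lemma \ref{psi}. On $\partial D$, the convergence $w/\tau\to\psi$ reads $R-s\sim\psi_\partial\tau$. So $\eps^\lambda\asymp|R-s|$.

\emph{Upper bounds.} If $v_\partial=0$ in Lemma \ref{linear}, then for $s$ near $R$:
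\begin{equation}\label{linI}
|v|\leq C\,\bar r^{\,-a}(\eps/\bar r)^{\theta\wedge\Lambda}.
\end{equation}
Otherwise $\eps^{\theta\wedge\Lambda}=o(\|v\|)$ along a sequence $s\to R$. Then $v/\|v\|$ would have a non-zero limit point in $\mathcal H$ which vanishes on $\partial D$, and this is impossible. The same argument shows that $\|f_1\|$ is bounded. Lemma \ref{linear}, applied to large multiples of $f_1$, then gives $|f_1|\leq C\bar r^{\,-a-\lambda}$.

Choose $\lambda'\in(\lambda/2,\lambda]$ such that $\Lambda/\lambda'$ is not an integer, and put $\theta_k=(k\lambda')\wedge\Lambda$ for $k\geq1$. We claim that
\begin{equation}\label{fk}
\eps^{k\lambda}|f_k|\leq C_k\,\bar r^{\,-a}(\eps/\bar r)^{\theta_k}.
\end{equation}
We have just proved this for $k=1$. For $k\geq2$, $f_k$ solves \eqref{lin} with zero boundary value. Its source $S_k$ is a linear combination, with positive coefficients, of the products $g^{(j)}(f)f_{k_1}\cdots f_{k_j}$ with $j\geq2$ and $k_1+\dots+k_j=k$. By induction and \eqref{cutoff},
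\begin{equation}\label{Sk}
\eps^{k\lambda}|S_k|\leq C\,\bar r^{\,-a-2}(\eps/\bar r)^\theta,
\end{equation}
where $\theta$ is the smallest of the sums $\theta_{k_1}+\dots+\theta_{k_j}$. If $k\lambda'<\Lambda$, then $\theta=k\lambda'\in(\lambda,\Lambda)$. If $k\lambda'>\Lambda$, then $\theta>\Lambda$. In both cases \eqref{linI} gives \eqref{fk}.

We now fix $k$ with $k\lambda'>\Lambda$ and $k>\kappa+1$. Then \eqref{fk} gives
\begin{equation}\label{upperI}
|f_k(x,s)|\leq Cr^{-a-\Lambda}|R-s|^{\kappa-k}.
\end{equation}

\emph{Asymptotics on the real axis.} Let $s=R-t$ with $t\downarrow0$, and let $\eps$ correspond to this $s$. Fix $y\neq0$. By Lemma \ref{inner} and the scaling of $W$, the bounded holomorphic functions $z\mapsto\eps^af(\eps y,R-tz)$ converge to $W_z(y)$ near $z=1$. Hence, for every $j\geq0$,
\[
t^j\eps^af_j(\eps y,R-t)\longrightarrow(-\partial_z)^jW_z(y)\big|_{z=1}>0 .
\]
Green's formula for $f_1$ and $f_k\geq0$ gives $\int_{\partial D}|\partial_\nu f_k|=\int_Df_1S_k$. We substitute $x=\eps y$ and use \eqref{sum}:
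\[
\eps^{k\lambda-\Lambda}\int_{\partial D}|\partial_\nu f_k|=\int_{D/\eps}\big[\eps^{a+\lambda}f_1(\eps y)\big]\big[\eps^{a+2+k\lambda}S_k(\eps y)\big]e^{2\eps\mu\cdot y}\,\mathrm dy .
\]
The integrand has a positive pointwise limit. By \eqref{Sk} it is at most $C(1+|y|)^{-d-(\theta-\Lambda)}$, with $\theta>\Lambda$. So the integral converges to a positive number.

Consider now $t^{k-\kappa}f_k(\cdot,R-t)$. By \eqref{upperI} these functions are locally bounded, and by \eqref{Sk} their sources tend to $0$ locally uniformly. Their limit points are non-negative solutions of $\cL v=0$ which vanish on $\partial D$, and they all have the same positive value of $\int_{\partial D}|\partial_\nu v|$. By the strong maximum principle and Lemma \ref{psi}, there is a single limit point $\mathcal G$, and it is positive. Thus $f_k(x,R-t)\sim\mathcal G(x)t^{\kappa-k}$.

By \eqref{upperI} and Lemma \ref{circle}, we can apply Lemma \ref{transfer} to $f_k(x,\cdot)$ with $\gamma=k-\kappa$. We obtain $n^kq_n(x)\sim C\mathcal G(x)R^{-n}n^{k-\kappa-1}$, as required.

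\emph{Distance to the singular point.} For real $s$, let $v\geq0$ solve \eqref{lin} with $v_\partial=0$ and $S=\bar r^{\,-a-2-\theta_0}$. It exists because $f_1>0$ on $\overline D$. By \eqref{linI}, a limit point $\chi$ as $s\uparrow R$ satisfies $0\leq\chi\leq Cr^{-a-\theta_0}$ and $\cL\chi=-r^{-a-2-\theta_0}$.

For small $t>0$ put $e=c_1(t^\lambda\psi+t^{\theta_0}\chi)$. In $D_t$ we have $0\leq e\leq Cc_1r^{-a}(t/r)^\lambda$, and so
\[
\cA(U+e)+g(U+e)\leq r^{-a-2}\big[-c_1(t/r)^{\theta_0}+Cc_1^2(t/r)^{2\lambda}\big]\leq0
\]
if the constant $c_1>0$ is small. Apply Lemma \ref{comp} in $D_t$, with data $R+c_1\psi_\partial t^\lambda$ on $\partial D$ and $0$ on $\partial B_t$. For fixed $x$, Markov's inequality gives
\[
\PP_x\big(Z=n,\ \cE,\ \text{no particle hits }\overline{B_t}\big)\leq CR^{-n}e^{-cnt^\lambda}.
\]
This is $o(q_n(x))$ when $t^\lambda=C'\log n/n$ with $C'$ large.\qed

\subsection{Proof of Theorem \ref{thcone} when $\psi_\partial=0$}

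Let $J=\int_{\partial D}|\partial_\nu\psi|$, which is positive by Hopf's lemma.

\emph{Relation between $s$ and $\tau$.} Green's formula for $\psi$ and $w$ gives $(R-s)J=\int_D\psi N$. By \eqref{wbounds} and \eqref{sum}, $|\psi N|\leq Cr^{\Lambda-d}(1\wedge\frac\eps r)^{2\lambda}$.

If $\kappa>2$, then $r^{\Lambda-2\lambda-d}$ is integrable on $D$. Dominated convergence gives $\tau^{-2}\int_D\psi N\to I_1:=\frac12\int_Dg''(U)\psi^3>0$.

If $\kappa<2$, we substitute $x=\eps y$. When $\tau/|\tau|\to z$, Lemma \ref{inner} and dominated convergence give
\[
\eps^{-\Lambda}\int_D\psi N\longrightarrow I(z):=\int_{\R^d}|y|^{-a-\lambda}\big[b(W_z^p-U_0^p)+c_*|y|^{-2}(U_0-W_z)\big]\mathrm dy .
\]
The function $I$ is holomorphic for $\re z>0$ and continuous for $\re z\geq0$. By scaling, $I(z)=I_1z^\kappa$ with $I_1=I(1)$, and $I_1>0$ by strict convexity of $u^p$.

In both cases, as $s\to R$ in the disc,
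\begin{equation}\label{taus}
(R-s)J\sim I_1\tau^\alpha .
\end{equation}
In particular, every limit point $z$ of $\tau/|\tau|$ satisfies $|\arg z|\leq\pi/(2\alpha)<\pi/2$.

\emph{The linear problem.} Let $s\to R$ along a sequence. Let $v\neq0$ solve \eqref{lin} with $|S|\leq B\eps^\lambda\bar r^{\,-a-2-2\lambda}$, where $B=o(\|v\|)$. We claim that
\begin{equation}\label{claim}
\frac v{v(x_*)}\to\frac\psi{\psi(x_*)}\ \text{ locally},\qquad Jv_\partial\sim\alpha I_1\tau^{\alpha-1}\frac{v(x_*)}{\psi(x_*)} .
\end{equation}
Lemma \ref{linear} with $\theta=2\lambda$ gives $|v|\leq C(\|v\|+B)\bar r^{\,-a-\lambda}$. So the limit points of $v/\|v\|$ are non-zero elements of $\mathcal H$, which proves the first assertion.

Normalise $v(x_*)=\psi(x_*)$, so that $v\to\psi$ and $B\to0$. Green's formula gives
\[
Jv_\partial=\int_D\psi\,(V-g'(f))\,v-\int_D\psi S .
\]
The first integrand is at most $Cr^{\Lambda-\lambda-d}(1\wedge\frac\eps r)^\lambda$ in modulus, and the second is at most $B$ times this. The integral of this bound is $O(|\tau|^{\alpha-1})$, so the second term is negligible. If $\kappa>2$, dominated convergence shows that the first term is equivalent to $\tau\int_Dg''(U)\psi^3=2I_1\tau$.

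Let $\kappa<2$, and pass to a subsequence on which $\tau/|\tau|\to z$. We have $|\cL(v-\psi)|\leq C\eps^{\theta_0-\lambda}r^{-a-2-\theta_0}$. As in \eqref{match}, it follows that in $B_{r_0}$:
\[
|v-\psi|\leq o(1)\,r^{-a-\lambda}+C\eps^{\theta_0-\lambda}r^{-a-\theta_0}.
\]
Hence every limit point $\bar v$ of $\eps^{a+\lambda}v(\eps y)$ solves $\Delta\bar v+pbW_z^{p-1}\bar v=0$, is $O(|y|^{-a-\lambda})$, and is equivalent to $|y|^{-a-\lambda}$ at infinity. The function $-\partial_zW_z$ has the same properties, so the two coincide by \eqref{liouville}. By dominated convergence,
\[
\eps^{\lambda-\Lambda}\!\int_D\psi\,(V-g'(f))\,v\to\int_{\R^d}|y|^{-a-\lambda}\big(pbW_z^{p-1}-c_*|y|^{-2}\big)\partial_zW_z\,\mathrm dy=I'(z).
\]
Since $I'(z)=\kappa I_1z^{\kappa-1}$, this proves \eqref{claim}.

\emph{Conclusion.} We first apply \eqref{claim} to $f_1$, for which $B=0$ and $v_\partial=1$. With \eqref{taus}, we get $\|f_1\|\asymp|\tau|^{1-\alpha}$ and
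\begin{equation}\label{f1II}
f_1(x,s)\sim C\psi(x)(R-s)^{1/\alpha-1}\qquad\text{as }s\to R\text{ in the disc}.
\end{equation}
Next, $f_2$ solves \eqref{lin} with $v_\partial=0$ and $S=g''(f)f_1^2$. By \eqref{cutoff} and $|f_1|\leq C\|f_1\|\bar r^{\,-a-\lambda}$, we can take $B=C|\tau|^{1-2\alpha}$. As $v_\partial=0$, the conclusion \eqref{claim} cannot hold along any sequence. Therefore
\[
\|f_2\|\leq CB\leq C|R-s|^{1/\alpha-2}.
\]
By Lemma \ref{linear}, the same bound holds for $f_2(x,s)$ at each fixed $x\neq0$. Cauchy's formula allows us to differentiate \eqref{f1II} on the real axis, so $f_2(x,s)\sim C\psi(x)(R-s)^{1/\alpha-2}$ as $s\uparrow R$, with $C>0$. Lemmas \ref{circle} and \ref{transfer}, with $\gamma=2-1/\alpha>1$, give $n^2q_n(x)\sim C\psi(x)R^{-n}n^{1-1/\alpha}$.\qed

\section{Case of balls and their perturbations}\label{secball}

We still assume that $p<\infty$ and $d>d_c$. It remains to show that conical singularities occur. We first adapt the criterion of \cite{BV} for recognising $U$.

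\begin{lemma}\label{identify}
Let $\bar U$ be a positive solution of $\cA\bar U+g(\bar U)=0$ in $\overline D\setminus\{x_0\}$, with a conical singularity at $x_0$ and a constant boundary value $\sigma$. Write $r=|x-x_0|$. Suppose that some $\chi\in C^2(\overline D\setminus\{x_0\})$, positive in $D\setminus\{x_0\}$, satisfies
\[
\cA\chi+g'(\bar U)\chi\leq0,\qquad\chi+r|\nabla\chi|=O(r^{-(d-2)/2}).
\]
Then $R=\sigma$ and $U=\bar U$.
\end{lemma}
\begin{proof}
Since $a+2<d$, $\bar U$ solves the equation in distributions on $D$. By Lemma \ref{comp}, $w=\bar U-f(\cdot,\sigma)$ is non-negative. It vanishes on $\partial D$, and $w+r|\nabla w|=O(r^{-a})$. By strict convexity of $g$, the function $N=\cA w+g'(\bar U)w$ is non-negative and vanishes only where $w$ does. As $a<(d-2)/2$, the point $x_0$ does not contribute to Green's formula, and
\[
\int_D\chi N\leq\int_{\partial D}\chi\,\partial_\nu w\leq0 .
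\]
So $f(\cdot,\sigma)=\bar U$. This function is unbounded and finite off $x_0$, so $\sigma=R$ by Proposition \ref{radius}.
\end{proof}

The next lemma is an application of the implicit function theorem, which we carry out in the Appendix.

\begin{lemma}\label{exist}
Let $D$ be as in Theorem \ref{thpert} and $c'>c_*$. If $\rho$ and $\|\Theta\|_{C^3}$ are small enough, the equation $\cA\bar U+g(\bar U)=0$ has a positive solution which is constant on $\partial D$, has a conical singularity at some $x_0\in D$, and satisfies $g'(\bar U)\leq c'|x-x_0|^{-2}$. If $\mu=0$ and $\Theta=0$, then $x_0=0$ and $\bar U$ is radial.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thpert}]
By \eqref{disc}, we can take $c'<(d-2)^2/4$. For small $\rho$, the function $\chi=|x-x_0|^{-(d-2)/2}$ then satisfies the assumptions of Lemma \ref{identify}, so $U=\bar U$. The minimum principle for $\chi/f_1$ gives $f_1\leq C\chi$ for $0\leq s<R$. So $\|f_1\|$ is bounded, and $\psi_\partial>0$ by Lemma \ref{psi}. We conclude with Theorem \ref{thcone}.
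\end{proof}

\begin{proof}[Proof of Theorem \ref{thball}]
By the previous proof, in a small ball $B_{\rho_0}$ the functions $U$ and $\psi$ are radial and positive up to the boundary. Continue them in $r$ as solutions $\bar U$ and $\bar\psi$ of their ordinary differential equations. Let $\rho_c>\rho_0$ be the supremum of those $\rho$ for which both exist and are positive on $(0,\rho]$.

For $\rho<\rho_c$, Lemma \ref{identify} with $\chi=\bar\psi$ shows that $U=\bar U$ in $B_\rho$ and $R=\bar U(\rho)$. Then $\psi=\bar\psi$, and the first part of Theorem \ref{thcone} applies.

Since $R\geq1$, we have $\bar U\geq1$ on $(0,\rho_c)$. Thus $g'(\bar U)\geq2\beta(m-1)>0$ there, and Sturm's comparison theorem gives $\rho_c<\infty$. Also $g(\bar U)\geq0$, so $r^{d-1}\bar U'$ is non-increasing and $\bar U$ stays bounded near $\rho_c$. Hence $\bar U$ extends as a positive solution beyond $\rho_c$. It follows that $\bar\psi$ vanishes at $\rho_c$, and changes sign there. For $\rho=\rho_c$, Lemma \ref{identify} still applies, and we use the second part of Theorem \ref{thcone}.

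Finally let $\rho>\rho_c$. Denote by $u_t$ the regular radial solution of $\Delta u+g(u)=0$ with $u_t(0)=t$. In any ball and for $0<s<R$, we have $f(\cdot,s)=u_{t(s)}$, where $t(s)=f(0,s)$ satisfies $t'>0$. Moreover $f_1=t'(s)\,\partial_tu_t$. The energy $\frac12u_t'^2+\int_0^{u_t}g$ is non-increasing in $r$, so $U$ is bounded if and only if $t(s)$ is bounded.

In $B_{\rho_0}$ we therefore have $t(s)\to\infty$. By Lemma \ref{psi}, as $t\to\infty$, $u_t$ tends to $\bar U$ and a positive multiple of $\partial_tu_t$ tends to $\bar\psi$, in $C^1([\rho_0/2,\rho_0])$. By continuous dependence on initial conditions, this convergence extends slightly beyond $\rho_c$. So $\partial_tu_t$ takes negative values in $B_\rho$ for all large $t$. In $B_\rho$ we have $f_1>0$, so $t(s)$ is bounded. Hence $U$ is bounded, and Proposition \ref{fold} applies.
\end{proof}

\appendix
\section{Appendix: proof of Lemma \ref{exist}}

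As in \cite{DD}, the position of the singularity and the boundary value are treated as unknowns.

\emph{Setting.} Let $X^k_\gamma$ be the Banach space of functions $v$ on $\overline{B_1}\setminus\{0\}$ such that
\[
\sup_{0<t\leq1}t^\gamma\|v(t\,\cdot)\|_{C^{k,1/2}(\{1/2\leq|y|\leq1\})}<\infty .
\]
We have $d-1<\lambda\Lambda=2(d-2-a)<2d$. So we can fix $\eta\in(0,\min(a,1))$ such that $c_\eta=(\lambda+\eta)(\Lambda+\eta)$ belongs to $(d-1,2d)$.

Let $\zeta$ be a smooth radial function, equal to $1$ near $0$ and to $0$ near $\partial B_1$. For small $\xi\in\R^d$ and small $\Theta$, the map
\[
T(y)=y+\zeta(y)\xi+(1-\zeta(y))\Theta(y)
\]
is a diffeomorphism from $B_1$ onto $(\mathrm{id}+\Theta)(B_1)$, and it is a translation near $0$. For $v\in X^2_{a-\eta}$ and $\sigma\in\R$, put $u=(U_0+v)\circ T^{-1}$ and
\[
\mathcal F(v,\xi,\sigma;\rho,\Theta)=\Big(\big[\Delta u+2\rho\mu\cdot\nabla u+\rho^{a+2}g(\rho^{-a}u)\big]\circ T,\ \ (U_0+v)|_{\partial B_1}-\sigma\Big).
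\]
Here $\rho^{a+2}g(\rho^{-a}u)$ is the sum of $bu^p$ and of a polynomial of lower degree with coefficients $O(\rho^a)$. Since $\Delta U_0+bU_0^p=0$ and $\eta<\min(a,1)$, $\mathcal F$ takes values in $X^0_{a+2-\eta}\times C^{2,1/2}(\partial B_1)$. This map and its derivative in $(v,\xi,\sigma)$ are continuous in all variables, up to $\rho=0$. It vanishes at $(0,0,A;0,0)$.

For $\rho=0$ and $\Theta=0$, the function $v_\xi=U_0(T(\cdot)-\xi)-U_0$ vanishes near $0$, and $\mathcal F(v_\xi,\xi,\sigma;0,0)=(0,\,U_0(\cdot-\xi)|_{\partial B_1}-\sigma)$. After replacing $v$ by $v+v_\xi$, the derivative at $(0,0,A;0,0)$ is therefore
\begin{equation}\label{deriv}
(v,\xi,\sigma)\mapsto\big(\Delta v+c_*|y|^{-2}v,\ \ v|_{\partial B_1}+aA\,\xi\cdot y-\sigma\big).
\end{equation}

\emph{Invertibility.} Write $v=|y|^{\eta-a}\tilde v(t,\cdot)$ with $t=\log|y|\leq0$, and let $\Delta_S$ be the Laplacian of the unit sphere. Prescribing the first component of \eqref{deriv} amounts to solving
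\[
\partial_t^2\tilde v+(\lambda+\Lambda+2\eta)\partial_t\tilde v+(\Delta_S+c_\eta)\tilde v=F
\]
for a bounded $\tilde v$, where $F$ is given and bounded.

On spherical harmonics of degree $0$ and $1$, the operator $\Delta_S+c_\eta$ is positive. Both characteristic roots then have negative real part, so there is exactly one bounded solution on $(-\infty,0]$. The corresponding components of the boundary condition determine $\sigma$ and $\xi$ uniquely.

On the orthogonal complement we have $-\Delta_S\geq2d$. There, $n(t)=\|\tilde v(t,\cdot)\|_{L^2}$ satisfies
\[
n''+(\lambda+\Lambda+2\eta)n'-(2d-c_\eta)n\geq-\|F(t,\cdot)\|_{L^2}
\]
wherever $n>0$. The Dirichlet problem on each finite cylinder $[-t_0,0]\times\partial B_1$, with zero data at $-t_0$, is coercive on this subspace. The inequality bounds its solution independently of $t_0$. Letting $t_0\to\infty$, we get a solution with $n$ bounded and with prescribed values at $t=0$. The same inequality gives uniqueness. Local elliptic estimates turn these bounds into bounds in $X^2_{a-\eta}$. Hence \eqref{deriv} is an isomorphism.

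\emph{Conclusion.} For small $(\rho,\Theta)$, the implicit function theorem gives a locally unique zero $(v,\xi,\sigma)$ of $\mathcal F$, which tends to $(0,0,A)$ as $(\rho,\Theta)\to0$. The function $\bar U(x)=\rho^{-a}u(x/\rho)$ is then a positive solution, constant on $\partial D$, with a conical singularity at $x_0=\rho\xi$. Moreover $|x-x_0|^2g'(\bar U)\to c_*$ uniformly on $D$ as $(\rho,\Theta)\to0$. If $\mu=0$ and $\Theta=0$, the map $\mathcal F$ commutes with rotations, so by uniqueness $\xi=0$ and $v$ is radial.\qed

\begin{thebibliography}{99}
\bibitem{ABB} L. Addario-Berry and N. Broutin. Total progeny in killed branching random walk. \emph{Probab. Theory Related Fields} 151, 2011.
\bibitem{AHZ} E. A\"id\'ekon, Y. Hu and O. Zindy. The precise tail behavior of the total progeny of a killed branching random walk. \emph{Ann. Probab.} 41, 2013.
\bibitem{BBHM} J. Berestycki, \'E. Brunet, S. C. Harris and P. Mi{\l}o\'s. Branching Brownian motion with absorption and the all-time minimum of branching Brownian motion with drift. \emph{J. Funct. Anal.} 273, 2017.
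\bibitem{BCMR} H. Brezis, T. Cazenave, Y. Martel and A. Ramiandrisoa. Blow up for $u_t-\Delta u=g(u)$ revisited. \emph{Adv. Differential Equations} 1, 1996.
\bibitem{BV} H. Brezis and J. L. V\'azquez. Blow-up solutions of some nonlinear elliptic problems. \emph{Rev. Mat. Univ. Complut. Madrid} 10, 1997.
\bibitem{CFRS} X. Cabr\'e, A. Figalli, X. Ros-Oton and J. Serra. Stable solutions to semilinear elliptic equations are smooth up to dimension 9. \emph{Acta Math.} 224, 2020.
\bibitem{Corre} P.-A. Corre. Number of particles absorbed in a BBM on the extinction event. arXiv:1611.01833, 2016.
\bibitem{CR} M. G. Crandall and P. H. Rabinowitz. Some continuation and variational methods for positive solutions of nonlinear elliptic eigenvalue problems. \emph{Arch. Rational Mech. Anal.} 58, 1975.
\bibitem{DD} J. D\'avila and L. Dupaigne. Perturbing singular solutions of the Gelfand problem. \emph{Commun. Contemp. Math.} 9, 2007.
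\bibitem{FO} P. Flajolet and A. Odlyzko. Singularity analysis of generating functions. \emph{SIAM J. Discrete Math.} 3, 1990.
\bibitem{FS} P. Flajolet and R. Sedgewick. \emph{Analytic Combinatorics}. Cambridge University Press, 2009.
\bibitem{GNW} C. Gui, W.-M. Ni and X. Wang. On the stability and instability of positive steady states of a semilinear heat equation in $\R^n$. \emph{Comm. Pure Appl. Math.} 45, 1992.
\bibitem{JL} D. D. Joseph and T. S. Lundgren. Quasilinear Dirichlet problems driven by positive sources. \emph{Arch. Rational Mech. Anal.} 49, 1973.
\bibitem{Kumagai} K. Kumagai. Regularity of extremal solutions of semilinear elliptic equations with $m$-convex nonlinearities. arXiv:2203.15286, 2022.
\bibitem{Kyp} A. E. Kyprianou. Travelling wave solutions to the K-P-P equation: alternatives to Simon Harris' probabilistic analysis. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 40, 2004.
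\bibitem{Maillard} P. Maillard. The number of absorbed individuals in branching Brownian motion with a barrier. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 49, 2013.
\bibitem{MN} Y. Miyamoto and Y. Naito. A bifurcation diagram of solutions to semilinear elliptic equations with general supercritical growth. \emph{J. Differential Equations}, 2024.
\bibitem{Morg} J. F. Morgenbesser. Square root singularities of infinite systems of functional equations. \emph{DMTCS Proceedings} AM (AofA'10), 2010.
\bibitem{Powell} E. Powell. An invariance principle for branching diffusions in bounded domains. \emph{Probab. Theory Related Fields} 173, 2019.
\end{thebibliography}
\end{document}
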